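\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Cr{{\mathbb C}}
\def\Er{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\Rr{{\mathbb R}}
\def\Tr{{\mathbb T}}
\def\Zr{{\mathbb Z}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Pc{{\mathcal P}}
\def\one{{\mathbf 1}}
\def\ep{\varepsilon}
\def\half{\tfrac12}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Dense zeta curves on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ramachandra's problem asks whether the values of a zeta function on
  its critical line are dense in the complex plane. We solve it
  unconditionally for a class of Euler products with functional
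  equation. The class contains the Epstein zeta function of
  $x^2+3y^2$, the zeta functions of all non-maximal quadratic orders,
  and functions which differ from $\zeta(s)$ in one Euler factor. For
  $\zeta(s)$ itself, we deduce denseness, and a local limit theorem for
  arc length, from the pair correlation conjecture alone.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Conj.~1]{DKN}, Delbaen, Kowalski and Nikeghbali conjectured a
local limit theorem for $\log\zeta(\half+it)$. One of their motivations
was Ramachandra's conjecture that the curve $t\mapsto\zeta(\half+it)$
is dense in $\Cr$. In \cite{KN} and \cite{DKN}, both statements are
derived from unproved estimates for the characteristic function of
$\log\zeta(\half+it)$.
\par
Away from the critical line the picture is clear. The curve
$t\mapsto\zeta(\sigma+it)$ is dense for $\half<\sigma\le1$ by Bohr and
Courant \cite{BC}, and under the Riemann Hypothesis it is not dense for
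$\sigma<\half$, by Garunk\v{s}tis and Steuding \cite{GS}. On the
critical line, one has Selberg's central limit theorem and large values
in every direction \cite{KS,KKS}, but the curve is not known to be
dense in any open set. Denseness on this line has been studied with
more success for multiple zeta functions, by Mishou and Endo (see
\cite{En}). We know of no earlier unconditional result for an Euler
product with a functional equation of Riemann's type. Our first theorem
gives such results.

\begin{theo}[Dense zeta curves]\label{th-examples}
  Let $F(s)$ be one of the following functions:
\begin{enumerate}
\item the Epstein zeta function $\sum_{(x,y)\ne(0,0)}(x^2+ny^2)^{-s}$,
  for $n=3$, $4$ or $7$;
\item the zeta function of a non-maximal order in a quadratic field;
\item $(1+p^{1/2-s})\zeta(s)$, for a prime $p$.
\end{enumerate}
  Then the values $F(\half+it)$, $t\in\Rr$, are dense in $\Cr$.
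\end{theo}

This is a special case of the quantitative Theorem~\ref{th-main}; see
Section~\ref{sec-epstein}.
\par
For the Riemann zeta function, let $N(T)$ be the number of zeros with
ordinate $0<\gamma\le T$, counted with multiplicity. Montgomery's
\emph{pair correlation conjecture} \cite{Mo} is the statement that, for
each fixed $\lambda>0$,
\begin{equation}\label{eq-pcc}
\#\Bigl\{0<\gamma,\gamma'\le T\ :\ 0<\gamma'-\gamma\le
\frac{2\pi\lambda}{\log T}\Bigr\}
\sim N(T)\int_0^\lambda\Bigl(1-\Bigl(\frac{\sin\pi u}{\pi u}\Bigr)^2\Bigr)du .
\end{equation}
It involves only the ordinates, and we do not assume the Riemann
Hypothesis.

\begin{theo}[Local limit theorem for arc length]\label{th-pcc}
  Assume \eqref{eq-pcc}. Then Ramachandra's conjecture is true. More
  precisely, for every continuous function $f$ on $\Cr$ with compact
  support,
$$
\lim_{T\to\infty}\frac1{N(T)}\int_0^T f(\zeta(\half+it))\,
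|\zeta'(\half+it)|\,dt=\frac1{2\pi}\int_{\Cr}f(z)\,\frac{dx\,dy}{|z|},
$$
  and for every non-empty open set $U\subset\Cr$,
$$
\meas\{t\in[T,2T]\ :\ \zeta(\half+it)\in U\}\ge
T\exp\bigl(-o(\sqrt{\log\log T})\bigr).
$$
\end{theo}

Section~\ref{sec-zeta} contains the proof. With no hypothesis at all,
we obtain in Section~\ref{sec-rotations} the following weaker
statement.

\begin{theo}[Rotations of the zeta curve]\label{th-rotations}
  For each open disc $B\subset\Cr$, there are only finitely many
  $\lambda\in\Rr$ for which the curve
  $t\mapsto e^{i\lambda t}\zeta(\half+it)$ misses $B$. Hence this curve
  is dense for all $\lambda$ outside a countable set.
\end{theo}

We do not prove Ramachandra's conjecture for $\zeta(s)$
unconditionally, and the conjecture of \cite{DKN} remains open.
Section~\ref{sec-matrices} describes the obstacle that our method meets.
\par
The three proofs share one idea. The functional equation prescribes the
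argument of $F(\half+it)$ modulo $\pi$. Hence a zero followed at once
by a very large value makes the curve trace a long, almost straight
segment from the origin, and it is enough to produce such segments in
every direction. No control of $|F|$ at a fine scale is needed.
\par
Several ingredients come from earlier work. The functional equation is
used in \cite{KS,KKS} to select values of $\zeta$ on a given line
through the origin. Our large values come from a simple form of the
resonance method \cite{So}, which Li and Radziwi{\l}{\l} \cite{LiR}
applied to vertical arithmetic progressions. The directions of the zeta
curve at the origin amount to the normalized zeros modulo one, whose
equidistribution was conjectured by Odlyzko; see \cite{AdR}. Gonek and
Montgomery \cite{GM} studied the loops of this curve. We recall that a
denseness statement, conditional on the Riemann Hypothesis and on pair
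correlation, has also been attributed to them. We have not seen a
proof, and we claim no priority for the link between denseness and the
spacing of zeros.
\par
\medskip
\textbf{Notation and preliminaries.} We write $e(x)=e^{2\pi ix}$. The
symbols $\Pr_T$ and $\Er_T$ refer to the uniform probability measure on
$[T,2T]$, and $o(\cdot)$ refers to $T\to\infty$. Implied constants may
depend on $F$ and on fixed test functions.
\par
We use van der Corput's third derivative test \cite[Th.~5.11]{Ti} in the
following form. If $I$ is an interval of length $O(Y)$, with $Y\ge1$,
and $f$ is real with $|f'''|\asymp TY^{-3}$ on $I$, then
\begin{equation}\label{eq-vdc}
\sum_{n\in I}e(f(n))\ll Y^{1/2}T^{1/6}+YT^{-1/6}.
\end{equation}
The geometric idea above is contained in the next lemma.

\begin{lemma}\label{lm-sweep}
  Let $c(t)=G(t)e^{-i\vartheta(t)}$, where $G$ and $\vartheta$ are real
  and continuous on $[a,b]$. Suppose that $G(a)=0$, that
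  $|\vartheta(t)-\vartheta(b)|\le\ep$ on $[a,b]$, that $|c(b)|\ge r>0$,
  and that $\arg c(b)$ is within $\ep$ of $\phi$ modulo $2\pi$. Then
  $|c(t)-re^{i\phi}|\le2r\ep$ for some $t\in[a,b]$.
\end{lemma}

\begin{proof}
  By the intermediate value theorem, we can choose $t$ with
  $G(t)=rG(b)/|G(b)|$.
\end{proof}

\section{Euler products with a critical factor}

\subsection{Definition}

We consider Dirichlet series $F(s)=\sum a(m)m^{-s}$ with the following
properties.
\begin{itemize}
\item{\bf H1.} We have $F(s)=E(s)L(s,\chi_1)\cdots L(s,\chi_d)$, where
  $d\in\{1,2\}$ and the $\chi_i$ are primitive Dirichlet characters,
  possibly trivial.
\item{\bf H2.} The function $E(s)$ is a finite product of factors
  $1-\alpha p^{1/2-s}$, with $p$ prime and $|\alpha|=1$. Repetitions
  are allowed.
\item{\bf H3.} This product is not empty.
\end{itemize}

\begin{defi}
  If {\bf H1}, {\bf H2} and {\bf H3} hold, we call $F$ an \emph{Euler
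  product with a critical factor}.
\end{defi}

The coefficients $a(m)$ are multiplicative, and $a(m)\ll_\ep m^\ep$.
Let $D$ be the product of the conductors of the $\chi_i$ and of the
primes in {\bf H2}, with multiplicity. Each function
$g(s)=p^{s/2}(1-\alpha p^{1/2-s})$ satisfies
$\overline{g(1-\bar s)}=-\bar\alpha g(s)$. Therefore $F$ has a
functional equation of the usual shape, with degree $d$ and conductor
$D$. Put
$$
Q(t)=\sqrt D\,\Bigl(\frac t{2\pi}\Bigr)^{d/2},\qquad
\vartheta_0(t)=t\log Q(t)-\frac{dt}2+c_0,
$$
so that $\vartheta_0'=\log Q$. For a suitable real constant $c_0$, the
functional equation and Stirling's formula give
$$
F(\half+it)=Z_F(t)e^{-i\vartheta(t)},\qquad
\vartheta(t)=\vartheta_0(t)+O(1/t)
$$
for $t\ge1$, with $Z_F$ and $\vartheta$ real and continuous. The
approximate functional equation (\cite[Th.~5.3]{IK}, combined with
Stirling's formula) reads
\begin{equation}\label{eq-afe}
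Z_F(t)=2\Real\bigl(e^{i\vartheta_0(t)}A(t)\bigr)+O(t^{-1/4}),\qquad
A(t)=\sum_{m\ge1}\frac{a(m)}{m^{1/2+it}}\,V\Bigl(\frac m{Q(t)}\Bigr).
\end{equation}
Here $V$ is a fixed smooth complex-valued function on $[0,\infty)$,
with $V(0)=1$, which decays rapidly together with all its derivatives.

\begin{rem}
  All zeros of $E$ lie on the critical line, so $F$ satisfies the
  Riemann Hypothesis if the $L(s,\chi_i)$ do. The role of {\bf H3} is
  to provide an arithmetic progression of known zeros.
\end{rem}

\subsection{Denseness theorem}

\begin{theo}[Quantitative denseness]\label{th-main}
  Let $F$ be an Euler product with a critical factor, and put
  $R=\exp((\log T)^{2/5})$. If $T$ is large enough, then for every
  $z\in\Cr$ with $|z|\le R$ there is $t\in[T,2T]$ such that
$$
|F(\half+it)-z|\le R^{-1}.
$$
\end{theo}

The proof uses a weighted mean over an arithmetic progression. Fix a
prime $\ell$ which occurs in {\bf H2}, and let
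$F_\ell(s)=\sum_{j\ge0}a(\ell^j)\ell^{-js}$ be the Euler factor of $F$
at $\ell$. Fix a smooth function $W\ge0$ with compact support in
$(1,2)$ and integral $1$. Let $\Pc$ be the set of primes
$p\le y=(\log T)^{9/10}$ with $p\equiv1\bmod D$. For these primes we
have $p\neq\ell$ and $a(p)=d$. Given real parameters $\beta$ and
$\omega$, put
$$
t_n=\beta+\frac{2\pi n}{\log\ell},\qquad
w(t)=\prod_{p\in\Pc}\bigl(1+\cos(t\log p+\omega)\bigr)\ge0,
$$
and define
$$
\langle g\rangle=\frac{2\pi}{T\log\ell}\sum_{n\in\Zr}
W\Bigl(\frac{t_n}T\Bigr)w(t_n)g(t_n),\qquad
\Pi(\omega)=\prod_{p\in\Pc}\Bigl(1+\frac{d\,e^{i\omega}}{2\sqrt p}\Bigr).
$$

\begin{prop}[Twisted means]\label{pr-means}
  Uniformly in $\beta$, $\omega$ and $k\in\Zr\setminus\{0\}$, we have
  $\langle1\rangle=1+o(1)$ and
$$
\langle A\rangle=F_\ell(\half+i\beta)\,\Pi(\omega)+O(T^{-1/5}),\qquad
\langle e^{2ik\vartheta_0}A\rangle\ll|k|\,T^{-1/30}.
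$$
\end{prop}

We prove this in the next subsection.

\begin{proof}[Proof of Theorem~\ref{th-main}]
  By {\bf H3}, there is $\tau\in\Rr$ such that $F_\ell$ vanishes at
  $\half+i\tau$, say to order $\nu\ge1$. Then $F$ vanishes at
  $\half+i(\tau+2\pi n/\log\ell)$ for every $n\in\Zr$. In particular we
  may assume that $z=re^{i\phi}$ with $0<r\le R$. Take $h=R^{-3}$ and
  $\beta=\tau+h$. Then
\begin{equation}\label{eq-pivot}
Z_F(t_n-h)=0,\qquad |F_\ell(\half+i\beta)|\gg h^\nu .
\end{equation}
\par
  We next choose $\omega$. With
  $\Lambda=\frac d2\sum_{p\in\Pc}p^{-1/2}\asymp\sqrt y/\log y$, we have
$$
\log\Pi(\omega)=\Lambda e^{i\omega}+O(\log\log y),
$$
  where the left side is continuous in $\omega$. For large $T$, as
  $\omega$ runs over $[0,1]$, the argument of $\Pi(\omega)$ therefore
  takes every value modulo $2\pi$, while
  $|\Pi(\omega)|\ge e^{\Lambda/2}$. Fix $\omega\in[0,1]$ such that
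  $e^{-i\phi}F_\ell(\half+i\beta)\Pi(\omega)$ is positive.
\par
  Let $\psi_*$ be a fixed smooth even function supported in $[-1,1]$,
  with $0\le\psi_*\le1$ and $\psi_*(0)=1$. Put
$$
\psi(x)=\sum_{j\in\Zr}(-1)^j\psi_*\Bigl(\frac{x-j\pi}h\Bigr)
=\sum_{k\text{ odd}}\psi_ke^{ikx}.
$$
  Only odd frequencies occur because $\psi(x+\pi)=-\psi(x)$. The
  coefficient $\psi_{-1}$ is positive and $\gg h$, and
  $\sum|k\psi_k|\ll h^{-1}$. By \eqref{eq-afe} and
  Proposition~\ref{pr-means},
\begin{align*}
\langle\psi(\vartheta_0+\phi)Z_F\rangle
&=2\Real\sum_{k\in\Zr}\psi_{2k-1}e^{i(2k-1)\phi}
\langle e^{2ik\vartheta_0}A\rangle+O(T^{-1/4})\\
&=2\psi_{-1}|F_\ell(\half+i\beta)\Pi(\omega)|+O(h^{-1}T^{-1/30})
\gg h^{\nu+1}e^{\Lambda/2}.
\end{align*}
  Since $\Lambda/\log R\to\infty$, the left side exceeds $2R$ for large
  $T$. The weights are non-negative and $\langle1\rangle\le2$, so there
  is $n$ with $W(t_n/T)\ne0$ and
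$$
\psi(\vartheta_0(t_n)+\phi)\,Z_F(t_n)\ge R .
$$
  This means that $\vartheta_0(t_n)+\phi$ is within $h$ of $j\pi$ for
  some integer $j$, and that $(-1)^jZ_F(t_n)\ge R$. Hence
  $|F(\half+it_n)|\ge R$ and $\arg F(\half+it_n)=\phi+O(h)$ modulo
  $2\pi$.
\par
  On the interval $[t_n-h,t_n]\subset[T,2T]$, the function $\vartheta$
  varies by $O(h\log T)$. By \eqref{eq-pivot} and
  Lemma~\ref{lm-sweep}, this interval contains a point $t$ with
$$
|F(\half+it)-z|\ll Rh\log T=R^{-2}\log T.\qedhere
$$
\end{proof}

\subsection{Computation of the twisted means}

\begin{proof}[Proof of Proposition~\ref{pr-means}]
  Expanding the product, we write
$$
w(t)=\sum_{u,v}b(u,v)(u/v)^{it},
$$
  where $u$ and $v$ are coprime squarefree products of primes in $\Pc$,
  and $b(u,1)=\prod_{p\mid u}\half e^{i\omega}$. We have $uv\le4^y$ and
  $\sum|b(u,v)|\le2^y$, and both bounds are $T^{o(1)}$. The Poisson
  formula gives
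$$
\frac{2\pi}{\log\ell}\sum_{n\in\Zr}g(t_n)
=\sum_{j\in\Zr}\ell^{-ij\beta}\int_{\Rr}g(t)\ell^{ijt}\,dt
$$
  for smooth $g$ with compact support. Throughout, $\xi$ stands for
  $\ell^ju/v$. Note that if $\xi\ge\half$, then the denominator of
  $\xi$ is at most $2uv=T^{o(1)}$.
\par
  In $\langle1\rangle$, the term $u=v=1$, $j=0$ contributes $1$. All
  other terms have $|\log\xi|\ge T^{-o(1)}$, and their sum is
  negligible by integration by parts. Next, for every $k\in\Zr$,
\begin{equation}\label{eq-poisson}
\langle e^{2ik\vartheta_0}A\rangle=\sum_{u,v}b(u,v)\sum_{j\in\Zr}
\ell^{-ij\beta}\sum_{m\ge1}\frac{a(m)}{\sqrt m}\,I_k(m,\xi),
\end{equation}
  where
$$
I_k(m,\xi)=\int_{\Rr}g_m(x)\,e^{2ik\vartheta_0(Tx)}
\Bigl(\frac\xi m\Bigr)^{iTx}dx,\qquad
g_m(x)=W(x)V\Bigl(\frac m{Q(Tx)}\Bigr).
$$
  The function $g_m$ and each of its derivatives are
  $O_C((1+mT^{-d/2})^{-C})$ for every $C$.
\par
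\medskip
  \emph{The case $k=0$.} We have $m=\xi$ exactly when $v=1$, $j\ge0$
  and $m=\ell^ju$, and then $I_0=1+O(\min(1,mT^{-1/2}))$. By
  multiplicativity, these terms contribute
$$
F_\ell(\half+i\beta)\sum_ub(u,1)\frac{a(u)}{\sqrt u}+O(T^{-1/4+o(1)}),
$$
  and the sum over $u$ is $\Pi(\omega)$.
\par
  Among the terms with $m\ne\xi$, those with $m>T^{1.01}$ or
  $|\log(\xi/m)|>T^{-0.99}$ are negligible, by the decay of $g_m$ and
  integration by parts. For the others, the bound on the denominator of
  $\xi$ gives
$$
T^{-o(1)}\le|m-\xi|\le2mT^{-0.99}\le2T^{0.02}.
$$
  Thus $m\ge T^{0.98}$. For given $u$ and $v$, there are $O(\log T)$
  such values of $j$, and $O(T^{0.02})$ values of $m$ for each. These
  terms contribute $O(T^{-0.47+o(1)})$. This proves the formula for
  $\langle A\rangle$.
\par
\medskip
  \emph{The case $k\ne0$.} Put
$$
\kappa=kd,\qquad t_*=2\pi\Bigl(\frac m{\xi D^k}\Bigr)^{1/\kappa},\qquad
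x_*=\frac{t_*}T.
$$
  The phase in $I_k$ is $\kappa T(x\log(x/x_*)-x)+2kc_0$. We apply the
  method of stationary phase, with large parameter $|\kappa|T$, if
  $\half\le x_*\le4$, and we integrate twice by parts otherwise. In
  both cases
$$
I_k(m,\xi)=c_k\sqrt{\frac{x_*}T}\,g_m(x_*)\,e^{-i\kappa t_*}
+O\Bigl(\frac{(1+m/T)^{-2}}{(|k|T)^{3/2}(1+|\log x_*|)^2}\Bigr),
$$
  where $c_k$ depends only on $k$ and $F$, and
  $|c_k|=\sqrt{2\pi/|\kappa|}$. When $j$ increases by one, $\log x_*$
  changes by $-(\log\ell)/\kappa$. So the error terms contribute
  $O(T^{-1+o(1)})$ to \eqref{eq-poisson}.
\par
  The main term vanishes unless $T\le t_*\le2T$. We split the sum over
  $m$ into dyadic ranges $M\le m<2M$. For given $u$, $v$ and $M$, only
  $O(|k|)$ values of $j$ occur. Bounding the terms trivially, the
  ranges with $M\le T^{9/10}$ contribute $O(|k|T^{-1/20+o(1)})$. The
  ranges with $M>T^{d/2+1/100}$ are negligible by the decay of $V$.
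  This settles the case $d=1$.
\par
  Now let $d=2$ and $T^{9/10}<M\le T^{1.01}$. Both $t_*$ and $m/Q(t_*)$
  are monomials in $m$, so $\sqrt{x_*}\,g_m(x_*)$ has total variation
  $O(1)$ as a function of $m$. By partial summation, it suffices to
  show that
\begin{equation}\label{eq-expsum}
\sum_{m\in I}a(m)e^{-i\kappa t_*}\ll MT^{-1/20}
\end{equation}
  for every interval $I\subset[M,2M]$ on which $T\le t_*\le2T$. Indeed,
  the remaining ranges then contribute
  $O(|k|T^{1/200-1/20+o(1)})$ to \eqref{eq-poisson}, which is
  $O(|k|T^{-1/30})$.
\par
  The sequence $a$ is the Dirichlet convolution of a finitely supported
  sequence with $\chi_1$ and $\chi_2$. Write accordingly
  $m=m_0m_1m_2$, with $m_0$ bounded. By symmetry we may suppose that
  $m_2$ is the larger of $m_1$ and $m_2$. Fix $m_0$, $m_1\le\sqrt{2M}$
  and the class of $m_2$ modulo $D$. Then $m_2$ runs over a progression
  in an interval where $m_2\asymp Y$, with $Y=M/m_1\gg T^{9/20}$. The
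  phase $f=-\kappa t_*/2\pi$ satisfies
$$
\frac{\partial^3f}{\partial m_2^3}
=-\frac1{2\pi}\Bigl(\frac1\kappa-1\Bigr)\Bigl(\frac1\kappa-2\Bigr)
\frac{t_*}{m_2^3}.
$$
  Since $|\kappa|\ge2$, this has size $\asymp TY^{-3}$, uniformly in
  $k$. By \eqref{eq-vdc}, the sum over $m_2$ is $O(YT^{-7/120})$.
  Summing over $m_1$ gives $O(MT^{-7/120}\log T)$, which proves
  \eqref{eq-expsum}.
\end{proof}

\begin{rem}
  The alternating signs in $\psi$ matter when $d=2$. A non-negative
  test function would bring in $\langle e^{i\vartheta_0}A\rangle$. The
  phase in \eqref{eq-expsum} would then be linear in $m$, and there
  need be no cancellation.
\end{rem}

\section{Applications}

We first deduce Theorem~\ref{th-examples}. We then turn to $\zeta(s)$,
for which {\bf H3} fails, so that the non-trivial zeros must replace
the progression of known zeros.

\subsection{Epstein zeta functions and quadratic orders}
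\label{sec-epstein}

\begin{proof}[Proof of Theorem~\ref{th-examples}]
  We check that each function is a constant multiple of an Euler
  product with a critical factor, and apply Theorem~\ref{th-main}. For
  (3) this is clear. The three Epstein zeta functions are given by the
  classical formulas
\begin{align*}
n=3:&\quad 2\,(1+2^{1-2s})\,\zeta(s)L(s,\chi_{-3}),\\
n=4:&\quad 2\,(1-2^{-s}+2^{1-2s})\,\zeta(s)L(s,\chi_{-4}),\\
n=7:&\quad 2\,(1-2^{1-s}+2^{1-2s})\,\zeta(s)L(s,\chi_{-7}).
\end{align*}
  The roots of $1+2X^2$, $1-X+2X^2$ and $1-2X+2X^2$ have modulus
  $2^{-1/2}$, which gives {\bf H2}.
\par
  Finally, let $\mathcal O$ be the order of conductor $f>1$ in a
  quadratic field $K$. Its zeta function is
  $\sum_I[\mathcal O:I]^{-s}$, summed over all non-zero ideals. It
  equals $\zeta_K(s)\prod_{p\mid f}E_p(p^{-s})$, where $E_p$ is a
  polynomial of degree $2v_p(f)$ with constant term $1$, all of whose
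  roots have modulus $p^{-1/2}$; see Kaneko \cite{Ka}.
\end{proof}

\subsection{The Riemann zeta function on the critical line}
\label{sec-zeta}

Write $\zeta(\half+it)=Z(t)e^{-i\theta(t)}$, where $Z$ is Hardy's
function. On $[T,2T]$ we have $\theta'(t)=\half\log T+O(1)$. Put
$$
N=\frac{T\log T}{2\pi},\qquad \sigma_T=\sqrt{\half\log\log T},\qquad
P(t)=\sum_{p\le x}\frac{\cos(t\log p)}{\sqrt p},
$$
with $x=T^{1/(\log\log T)^2}$. There are $N+o(N)$ ordinates $\gamma$ in
$[T,2T]$. We need the following unconditional facts.
\begin{enumerate}
\item[(S1)] Under $\Pr_T$, the variable $P/\sigma_T$ converges in law
  to a standard gaussian, and
  $\Er_T\bigl[\,\bigl|\log|Z|-P\bigr|\,\bigr]=o(\sigma_T)$. This is due
  to Selberg; see \cite{Ts} and \cite[Lemma~1]{Ra}.
\item[(S2)] For $|u|\le\half$, we have
  $\Er_T\bigl[\,\bigl|\log|\zeta(\half+u+it)|-\log|Z(t)|\bigr|\,\bigr]
  \ll|u|\log T$. For $u>0$ this is \cite[Prop.~1]{RS}, and the
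  functional equation gives the case $u<0$.
\item[(S3)] For fixed $a>0$, we have
  $\Er_T[(N(t+a/\log T)-N(t))^2]\ll_a1$. This is due to Fujii; see
  \cite[\S9.25]{Ti}.
\item[(S4)] The function $Z'$ has at most $N+o(N)$ zeros in $[T,2T]$;
  see Appendix~A.
\end{enumerate}
We also use the theorem of Goldston, Lee, Schettler and Suriajaya
\cite[Th.~1]{GLSS}: under \eqref{eq-pcc}, all but $o(N(T))$ of the
zeros up to height $T$ are simple and lie on the critical line.
\par
The first lemma is unconditional. It says that $P$ governs the size of
$\zeta$ over several mean spacings.

\begin{lemma}\label{lm-typical}
  Fix $H\ge1$ and put $\Delta=2\pi H/\log T$. There is a function
  $\eta=\eta(T)\to0$, with $\eta\sigma_T\to\infty$, such that every
  $t\in[T,2T]$ outside a set $\Bc$ of measure $o(T)$ satisfies:
\begin{enumerate}
\item[(a)] $|P(t)|\ge2\eta\sigma_T$, and $|P(t')-P(t)|\le1$ for
  $|t'-t|\le3\Delta$;
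\item[(b)] $\log|Z(t)|\ge P(t)-\eta\sigma_T$;
\item[(c)] $\log|\zeta(s)|\le P(t)+\eta\sigma_T$ for
  $|s-\half-it|\le3\Delta$.
\end{enumerate}
  Call such $t$ \emph{typical}. For fixed $a>0$, all but $o(N)$ of the
  ordinates $\gamma\in[T,2T]$ have a typical point in each of the
  intervals $(\gamma-a/\log T,\gamma)$ and $(\gamma,\gamma+a/\log T)$.
\end{lemma}

\begin{proof}
  The mean value theorem for Dirichlet polynomials gives
  $\Er_T[|P'|^2]\ll(\log x)^2$. So the oscillation of $P$ on
  $[t-4\Delta,t+4\Delta]$ has mean $O(\Delta\log x)=o(1)$. Since
  $\log|\zeta|$ is subharmonic, for all $s$ as in (c) we have
$$
\log|\zeta(s)|-P(t)\le\frac1{\pi\Delta^2}
\iint_{|u|,|v|\le4\Delta}\bigl|\log|\zeta(\half+u+it+iv)|-P(t)\bigr|\,du\,dv .
$$
  By (S1), (S2) and the bound on the oscillation, the right side has
  mean $o(\sigma_T)$. Now (a), (b) and (c) follow from Markov's
  inequality and (S1), provided $\eta$ tends to zero slowly enough.
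\par
  For the last statement, suppose that the interval
  $(\gamma-a/\log T,\gamma)$ lies in $\Bc$ for $n$ ordinates. By the
  Cauchy--Schwarz inequality and (S3),
$$
\frac{na}{\log T}\le\int_{\Bc}\Bigl(N\Bigl(t+\frac a{\log T}\Bigr)-N(t)\Bigr)dt
\ll_a\sqrt{T\meas(\Bc)}=o(T).
$$
  Thus $n=o(N)$. The other side is treated in the same way, and only
  $O(\log T)$ ordinates lie within distance $1$ of $T$ or $2T$.
\end{proof}

Next we show that the direction of the curve at a zero is uniformly
distributed, and independent of the local size of $\zeta$.

\begin{lemma}\label{lm-joint}
  Assume \eqref{eq-pcc}, and choose an ordinate $\gamma\in[T,2T]$
  uniformly at random. Then
  $(P(\gamma)/\sigma_T,\ \theta(\gamma)\bmod\pi)$ converges in law to
  the product of the standard gaussian law and the uniform law on
  $\Rr/\pi\Zr$.
\end{lemma}

\begin{proof}
  Fix $k\in\Zr$ and $H\ge1$, and put
$$
X_k(t)=\sum_{t<\gamma\le t+\Delta}e^{2ik\theta(\gamma)}.
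$$
  If $\gamma'-\gamma=2\pi u/\log T$ with $|u|\le H$, then
  $2\theta(\gamma')-2\theta(\gamma)=2\pi u+o(1)$. By (S3), there are
  $O(N)$ pairs with $\gamma=\gamma'$. We expand the square and apply
  \eqref{eq-pcc}, at heights $T$ and $2T$, to the other pairs. This
  gives
$$
\Er_T[|X_k|^2]=\int_{-H}^H(H-|u|)\,e(ku)
\Bigl(1-\Bigl(\frac{\sin\pi u}{\pi u}\Bigr)^2\Bigr)du+O(H)+o(1).
$$
  The integral of $(H-|u|)e(ku)$ over $[-H,H]$ is $H^2$ for $k=0$ and
  $(\sin\pi kH)^2/(\pi k)^2$ otherwise. The other part of the integral
  is $O(H)$. Since also $\Er_T[X_0]=H+o(1)$, we obtain
\begin{equation}\label{eq-variance}
\limsup_{T\to\infty}\ \Er_T\bigl[\,|H^{-1}X_k-\one_{k=0}|^2\bigr]\ll H^{-1}.
\end{equation}
\par
  Let $b$ be a bounded Lipschitz function on $\Rr$. By
  Lemma~\ref{lm-typical}, the function $P$ varies by at most $2$ on
  $[\gamma-\Delta,\gamma]$ for all but $o(N)$ ordinates. As
  $T/\Delta=N/H$, exchanging the sum and the integral gives
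$$
\frac1N\sum_{T\le\gamma\le2T}b\Bigl(\frac{P(\gamma)}{\sigma_T}\Bigr)
e^{2ik\theta(\gamma)}
=\Er_T\Bigl[b\Bigl(\frac P{\sigma_T}\Bigr)\frac{X_k}H\Bigr]+o(1).
$$
  By \eqref{eq-variance}, this is
  $\one_{k=0}\,\Er_T[b(P/\sigma_T)]+O(H^{-1/2})+o(1)$. Since $H$ is
  arbitrary, the lemma follows from (S1) and Weyl's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-pcc}]
  By dyadic summation, it suffices to prove the limit formula on
  $[T,2T]$, with $N$ in place of $N(T)$. Let $f$ be supported in
  $|z|\le R$, where $R$ is now a fixed number, and put
$$
g(\phi)=\int_{\Rr}f(re^{-i\phi})\,dr .
$$
  This function is continuous and $\pi$-periodic, and
  $\int_0^\pi g(\phi)\,d\phi=\int_{\Cr}f(z)|z|^{-1}dx\,dy$.
\par
  We have $|\zeta'(\half+it)|=|Z'(t)|+O(|Z(t)|\log T)$, and
  $\Er_T[|Z|\one_{|Z|\le R}]\to0$ by (S1). We may therefore replace
  $|\zeta'|$ by $|Z'|$ in the integral, at the cost of $o(N)$.
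\par
  By (S4), the zeros of $Z'$ cut $[T,2T]$ into at most $N+o(N)$
  intervals on which $Z$ is monotone. Each of them contributes at most
  $2R\|f\|_\infty$ to the integral. Call such an interval
  \emph{regular} if it has a simple zero $\gamma$ of $Z$ in its
  interior, and denote it then by $I_\gamma$. By \cite{GLSS}, there are
  $N+o(N)$ regular intervals, so only $o(N)$ intervals are irregular.
  It remains to evaluate $\sum_\gamma c(\gamma)$, where
$$
c(\gamma)=\int_{I_\gamma}f\bigl(Z(t)e^{-i\theta(t)}\bigr)|Z'(t)|\,dt .
$$
\par
  Fix $0<a<1$ and $H\ge1$. We discard $\gamma$ unless all of the
  following hold:
\begin{itemize}
\item $I_\gamma$ has length at most $\Delta$ and has two regular
  neighbours;
\item $Z$ has no other zero within $a/\log T$ of $\gamma$;
\item there are typical points $t_-<\gamma<t_+$ within $a/\log T$ of
  $\gamma$.
\end{itemize}
  At most $T/\Delta=N/H$ intervals are longer than $\Delta$. So, by
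  \eqref{eq-pcc} and Lemma~\ref{lm-typical}, we discard
  $O((a+H^{-1})N)+o(N)$ zeros. Let $\gamma$ be one of the others.
\par
  If $P(\gamma)\le0$, then $P(t_+)\le-2\eta\sigma_T$ by (a). By (c) we
  get $|Z|\le e^{-\eta\sigma_T}$ on $I_\gamma$, and so
  $c(\gamma)=o(1)$.
\par
  If $P(\gamma)>0$, then $|Z(t_\pm)|\ge e^{\eta\sigma_T}>R$ by (a) and
  (b). We claim that $|Z|$ exceeds $R$ somewhere in
  $I_\gamma\cap[\gamma,t_+]$. This is clear if $t_+\in I_\gamma$.
  Otherwise $t_+$ lies in the next interval, before the zero of that
  interval, and $|Z|$ is at least $|Z(t_+)|$ at the common endpoint.
  The same argument applies on the left. Hence $Z$ runs monotonically
  through $[-R,R]$ on a part of $I_\gamma\cap[t_-,t_+]$, and there
  $|\theta(t)-\theta(\gamma)|\le a$. The substitution $r=Z(t)$ gives
  $|c(\gamma)-g(\theta(\gamma))|\le\ep(a)$, where $\ep(a)$ depends only
  on $a$ and $f$, and tends to $0$ with $a$.
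\par
  We have shown that
$$
\frac1N\sum_\gamma c(\gamma)=\frac1N\sum_{P(\gamma)>0}g(\theta(\gamma))
+O\bigl(a+H^{-1}+\ep(a)\bigr)+o(1).
$$
  By Lemma~\ref{lm-joint}, the first term on the right tends to
  $\frac1{2\pi}\int_0^\pi g(\phi)\,d\phi$. Letting $a\to0$ and
  $H\to\infty$, we obtain the limit formula, and hence denseness.
\par
  For the last statement, take $f\ge0$ supported in $U$ and not
  identically zero, and fix $\delta>0$. By Lemma~\ref{lm-joint}, a
  positive proportion of the zeros satisfy $0<P(\gamma)<\delta\sigma_T$
  and $g(\theta(\gamma))>\half\max g$. If $a$ is small and $H$ is
  large, then $\gg_\delta N$ of them are not discarded, and these have
  $c(\gamma)\gg1$. By (c) and Cauchy's inequality,
  $|Z'|\le|\zeta'|\ll e^{2\delta\sigma_T}\log T$ on $I_\gamma$. So
  $\zeta(\half+it)\in U$ on a subset of $I_\gamma$ of measure
  $\gg e^{-2\delta\sigma_T}/\log T$. Summing over $\gamma$ gives
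  measure $\gg_\delta Te^{-2\delta\sigma_T}$, and $\delta$ is
  arbitrary.
\end{proof}

\begin{rem}
  The conjecture of \cite{DKN} suggests that the curve spends a
  proportion of order $(\log\log T)^{-1/2}$ of its time in a fixed disc
  away from $0$. That time would come from loops of bounded size. Arc
  length is carried by the very large loops, which make up half of all
  loops. This is why \eqref{eq-pcc} suffices with no error term.
\end{rem}

\subsection{Rotations of the zeta curve}
\label{sec-rotations}

Here we use a theorem of Selberg \cite{Se}: if $\Phi(t)$ increases to
infinity, then for $t$ outside a set of density zero, $Z$ vanishes
somewhere in $[t,t+\Phi(t)/\log t]$. By a diagonal argument, there is a
fixed $H\ge1$ such that, for large $T$,
\begin{equation}\label{eq-selberg}
\Pr_T\bigl[Z\text{ vanishes in }[t,t+\Delta]\bigr]\ge\frac9{10},\qquad
\Delta=\frac{2\pi H}{\log T}.
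\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-rotations}]
  Choose $r>0$, $\phi$ and $0<\ep<1$ such that $B$ contains the closed
  disc with centre $re^{i\phi}$ and radius $2r\ep$. Put $h=\ep/\log T$.
  Let $\Ac$ be the set of $t\in[T,2T]$ such that $|Z(t)|\ge r$ and $Z$
  vanishes in $[t-h,t]$.
\par
  We claim that $\meas(\Ac)\gg\ep T$. By \eqref{eq-selberg} and (S1),
  with probability at least $1/3$ the point $t$ is typical, has
  $P(t)>0$, and has a zero $\gamma$ of $Z$ in $[t,t+\Delta]$. Then
  $P>0$ on $[\gamma,\gamma+h]\subset[t,t+2\Delta]$, by
  Lemma~\ref{lm-typical}(a). Integrating over $t$, we find that the set
  of $t'$ with $P(t')>0$ and with a zero in $[t'-h,t']$ has measure
  $\gg Th/\Delta\gg\ep T$. Its typical points belong to $\Ac$, by (a)
  and (b). This proves the claim.
\par
  Suppose that the curves with distinct parameters
  $\lambda_1,\dots,\lambda_n$ all miss $B$, and write
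  $\alpha(t)=\arg\zeta(\half+it)-\phi$. For large $T$, each function
  $\theta(t)-\lambda_jt$ varies by at most $\ep$ on an interval of
  length $h$. By Lemma~\ref{lm-sweep}, the angle
  $\alpha(t)+\lambda_jt$ avoids $[-\ep,\ep]$ modulo $2\pi$ for all
  $t\in\Ac$.
\par
  Fix a real trigonometric polynomial $\psi$, of degree $K$ say, which
  has mean $1$ and is non-positive outside $[-\ep,\ep]$. Then
  $\Er_T[\one_{\Ac}\,\psi(\alpha(t)+\lambda_jt)]\le0$, while the
  constant term of $\psi$ contributes $\Pr_T[\Ac]\gg\ep$. So for each
  $j$ there is $1\le k\le K$ with
$$
\bigl|\Er_T[\one_{\Ac}\,e^{ik\alpha(t)}e^{ik\lambda_jt}]\bigr|\ge c,
$$
  where $K$ and $c>0$ depend only on $\ep$. For each $k$, the Gram
  matrix of the functions $e^{ik\lambda_jt}$, $1\le j\le n$, tends to
  the identity as $T\to\infty$. Bessel's inequality now gives
  $n\le Kc^{-2}$. The second statement follows on letting $B$ run over
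  a countable base of discs.
\end{proof}

\subsection{Random matrices}
\label{sec-matrices}

To treat $\zeta(s)$ unconditionally by our method, one must at least
show that the angles $\theta(\gamma)$ are dense modulo $\pi$. The
unitary model suggests that mean values of bounded degree cannot do
this.
\par
Let $g\in U(n)$ have eigenvalues $z_1,\dots,z_n$ on the unit circle
$\Tr$. The curve $z\mapsto\det(1-zg)$, $z\in\Tr$, passes through the
origin at $z=\bar z_j$, in a direction whose square is
$(-1)^nz_j^{-n}\det g$. Thus $z_j^n/\det g$ plays the role of
$e^{2i\theta(\gamma)}$. Dirichlet polynomials of length $T^C$
correspond to polynomials of degree $Cn$ in the eigenvalues. The next
construction is a variant of the lattice models of Lagarias and Rodgers
\cite{LR} and of Tao for the Alternative Hypothesis.

\begin{prop}
  Let $C\ge1$ and $K\ge2C+2$ be integers. For every $n$ there is a
  probability measure on $\Tr^n$, invariant under permutations and
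  common rotations, such that:
\begin{enumerate}
\item every Laurent polynomial with all exponents in $[-Cn,Cn]$ has the
  same mean as for the eigenvalues of a Haar-distributed matrix in
  $U(n)$;
\item almost surely, each $z_j^n/(z_1\cdots z_n)$ is a $K$-th root of
  unity.
\end{enumerate}
\end{prop}

\begin{proof}
  Condition (2) defines a closed subgroup $G\subset\Tr^n$, which is
  stable under permutations and contains the diagonal. The characters
  trivial on $G$ have exponent vectors $(K(nm_j-\sum_im_i))_j$ with
  $m\in\Zr^n$. If such a vector is not zero, two of its coordinates
  differ by at least $Kn$, so one of them has modulus at least
  $(C+1)n$. Hence a Laurent polynomial whose exponents have modulus
  less than $(C+1)n$ has the same integral over $G$ as over $\Tr^n$.
  The exponents of the Weyl density
  $\frac1{n!}\prod_{i<j}|z_i-z_j|^2$ have modulus less than $n$. This
  density times the Haar probability measure of $G$ is the required
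  measure.
\end{proof}

\section*{Appendix A}

The bound (S4) is known, see \cite{CG} and \cite{Ha}; here is the short
argument. Write $\zeta(s)=X(s)\zeta(1-s)$. In any fixed vertical strip
we have $(X'/X)(s)=-\log(t/2\pi)+O(1/t)$ for large
$t=\operatorname{Im}s$. So the function
$$
\zeta_1(s)=\zeta(s)-2\frac{X(s)}{X'(s)}\zeta'(s)
$$
is holomorphic and of polynomial growth there. Differentiating the
functional equation, and using $(X'/X)(s)=(X'/X)(1-s)$, we get
$$
\zeta_1(s)=-X(s)\zeta_1(1-s),\qquad
|Z'(t)|=\theta'(t)\,|\zeta_1(\half+it)|.
$$
\par
We apply the argument principle to $\zeta_1$ on the rectangle
$[-1,2]\times[T,2T]$, enlarged slightly if a zero lies on its boundary.
On the right side, $\zeta_1=\zeta+O(1/\log T)$ has real part at least
$1/4$, so the argument changes by $O(1)$. On the left side it changes
by $2\theta(2T)-2\theta(T)+O(1)$, by the functional equation. On the
horizontal sides it changes by $O(\log T)$, by Backlund's argument
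\cite[\S9.4]{Ti}. The rectangle therefore contains
$(\theta(2T)-\theta(T))/\pi+O(\log T)=N+o(N)$ zeros of $\zeta_1$, and
these include the points $\half+it$ with $Z'(t)=0$.

\end{document}
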